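\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\Large\scshape Quantization of twisted Poisson structures\\ by flat sections}

\vskip 5mm
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

A bivector field $\pi$ on a manifold $M$ is called $\phi$-Poisson \cite{sw},
for a closed 3-form $\phi$, when the bracket $\{f,g\}=\pi(df,dg)$ satisfies
\begin{equation}\label{jac}
\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}=\phi(X_f,X_g,X_h),
\qquad X_f=\{f,\cdot\}.
\end{equation}
(The sign of $\phi$ is a matter of convention.) Throughout, functions, forms
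and multivector fields are complex valued and are formal power series in
$\hbar$, and $\pi=O(\hbar)$. \v Severa \cite{se} showed that if $\phi$ is
integral, then $\pi$ can be quantized to a stack of algebras. This note gives
a simpler proof.

A $*$-product is an associative product with unit $1$, given by bidifferential
operators and equal to the ordinary product modulo $\hbar$. As in
\cite{ka,se}, a \emph{stack of algebras} is presented by an open cover
$(U_i)$, $*$-products $*_i$ on $U_i$, algebra isomorphisms $T_{ij}$ from $*_j$
to $*_i$ on $U_{ij}=U_i\cap U_j$, and invertible functions $a_{ijk}$ on
$U_{ijk}$, such that
\begin{equation}\label{stack}
T_{ij}T_{jk}=\Ad(a_{ijk})\,T_{ik},\qquad
a_{ijk}*_ia_{ikl}=T_{ij}(a_{jkl})*_ia_{ijl}.
\end{equation}
Write $\Z(1)$ for the kernel of $\exp:\C\to\C^\times$.

\begin{theorem}[\v Severa]
Let $\pi=O(\hbar)$ be a $\phi$-Poisson structure, and let
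$\Phi\in H^3(M,\Z(1))$ map to the de Rham class of $\phi$. Then there is a
stack of algebras on $M$ with the following properties.
\begin{enumerate}
\item The product $*_i$ is Kontsevich's quantization, in a chart on $U_i$, of
the Poisson structure $\pi(1-b_i\pi)^{-1}$, where $b_i$ is a primitive of
$\phi$ on $U_i$.
\item The $T_{ij}$ are series of differential operators starting with the
identity, and modulo $\hbar$ the $a_{ijk}$ form a cocycle of the gerbe with
class $\Phi$.
\end{enumerate}
\end{theorem}

The input can also be given as a Dirac structure in an exact Courant
algebroid. The appendix shows that the choice of a splitting does not matter.

Here is the idea. As in \cite{se}, we work with functions of two nearby points
$x,y\in M$, with a $*$-product in $x$ that depends on $y$. Functions of $y$
alone are central. We therefore regard the cocycle $g_{ijk}$ of the classical
gerbe as a function of $y$, and put
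\[
T_{ij}=\Ad(e_{ij}),\qquad a_{ijk}=g_{ijk}(y)\,e_{ij}*e_{jk}*e_{ki}.
\]
For any invertible $e_{ij}=e_{ji}^{-1}$, the identities \eqref{stack} then
hold by cancellation. It remains to remove the extra variable $y$. We do this
by passing to flat sections of a connection, which takes two applications of
the Poincar\'e lemma.

In \cite{se} the $a_{ijk}$ are instead nonabelian surface integrals over the
faces of a triangulation. The second identity in \eqref{stack} then rests on a
three-dimensional nonabelian Stokes theorem, which is sketched there; theorems
of this kind are the subject of the monograph \cite{ye}. That proof also uses
Dirac geometry and the Formality theorem for arbitrary manifolds. The
construction in \cite{abjs} refers to \cite{se,k2} for the same identity. The
other proof I know of is due to Bressler, Gorokhovsky, Nest and Tsygan
\cite{bgnt1,bgnt2}. It classifies all deformations of a gerbe, using Deligne
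2-groupoids and operadic formality. We need none of these tools. Besides de
Rham theory we use only Kontsevich's morphism for $\R^d$, which is already
needed for the case $\phi=0$.

\subsection*{Credits}
Tight families are due to Kontsevich \cite{k2}, and the family near the
diagonal is \v Severa's. The inductions in Section~\ref{flat} are Fedosov's
method \cite{fe}, in the form given by Cattaneo, Felder and Tomassini
\cite[Lemmas 4.5, 4.6]{cft}. The treatment of frames in Section~\ref{form}
also follows \cite{cft}. Gerbes were combined with Fedosov-type and jet
methods in \cite{bgnt0,bgnt1}. The function $\Psi$ of Section~\ref{poisson} is
a generating function for the transformation of a Dirac structure by a 2-form;
compare the appendix of \cite{se}. What this note adds is the gluing argument
of Section~\ref{glue} and the direct proof of Lemma~\ref{crit}.

\section{Flat sections in tight families of $*$-products}\label{flat}

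Let $Y$ be a manifold with a closed 3-form $\chi$, and let $N\subset M\times Y$
be open, with points $(x,y)$. In this section, forms on $N$ contain only the
differentials $dy$, and $d_y$ is the differential at fixed $x$. Forms pulled
back from $Y$ are called \emph{scalars}. A \emph{$\chi$-tight family} on $N$
consists of
\begin{itemize}
\item a $*$-product in the variable $x$, depending smoothly on $y$, and
extended to forms by linearity over the scalars;
\item a graded derivation $D=d_y+O(\hbar)$ of this product, where $D-d_y$ is a
1-form with values in differential operators in $x$;
\item a 2-form $F$ such that $D^2=[F,\cdot\,]$ and $DF=\chi$.
\end{itemize}
Here $[\,,]$ is the graded $*$-commutator. The scalars are central, and $D$
acts on them as $d$.

Fix open sets $V\subset M$ and $W\subset Y$ with $V\times W\subset N$ and $W$
contractible, and a point $y_0\in W$. Integration along a contraction of $W$
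to $y_0$ gives an operator $h$ such that $r=d_yhr$ for every $d_y$-closed form
$r$ of positive degree on $V\times W$. It is linear over functions of $x$, and
$hr$ vanishes at $y=y_0$ when $r$ is a 1-form.

\begin{lemma}\label{omega}
If $B$ is a scalar 2-form with $dB=\chi$, there is a 1-form $\omega$ on
$V\times W$ such that $F+D\omega+\omega*\omega=B$.
\end{lemma}

\begin{proof}
For any $\omega$, put $R=F-B+D\omega+\omega*\omega$. The identities
$D^2=[F,\cdot\,]$ and $D(F-B)=0$ give $DR+[\omega,R]=0$. Suppose that
$R=\hbar^kr+O(\hbar^{k+1})$ with $k\ge0$. The product is graded commutative
modulo $\hbar$, so $d_yr=0$. For the same reason, replacing $\omega$ by
$\omega-\hbar^khr$ changes $R$ by $-\hbar^kd_yhr+O(\hbar^{k+1})$, and so makes
it $O(\hbar^{k+1})$. Start with $\omega=0$ and iterate.
\end{proof}

\begin{lemma}\label{sections}
Let $\nabla=d_y+\Lambda$ on $V\times W$, where $\Lambda$ is a 1-form with
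values in differential operators in $x$. Suppose that $\nabla^2=0$ and that,
modulo $\hbar$, $\Lambda$ is multiplication by a 1-form $\alpha$. Then every
function $f$ on $V$ extends uniquely to a function $s$ with $\nabla s=0$ and
$s(\cdot,y_0)=f$. The map $f\mapsto s$ is a series of differential operators
in $x$, and $s$ is invertible if $f$ is.
\end{lemma}

\begin{proof}
From $\nabla^2=0$ we get $d_y\alpha=0$. Conjugating $\nabla$ by ordinary
multiplication with $\exp(h\alpha)$, we may assume that $\nabla=d_y+O(\hbar)$.

Start with $s=f$. If $\nabla s=\hbar^kr+O(\hbar^{k+1})$, then $k\geq1$ may be
assumed, and $\nabla^2=0$ gives $d_yr=0$. Replace $s$ by $s-\hbar^khr$ and
iterate. These steps do not change $s(\cdot,y_0)$ or the leading term of $s$,
and they preserve expressions of the form $\sum_I c_I(x,y)\,\pa^If(x)$.

For uniqueness, the lowest nonzero coefficient of a flat section is
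independent of $y$, so it cannot vanish identically at $y_0$. Finally, a
series is $*$-invertible exactly when its $\hbar^0$ term vanishes nowhere.
\end{proof}

In particular, restriction to a smaller contractible open set $W'\subset W$ is
a bijection on flat sections.

\section{The Poisson family of a twisted Poisson structure}\label{poisson}

From now on $Y=M$. Choose a Riemannian metric. Let $N\subset M\times M$ be the
diffeomorphic image of a fibrewise star-shaped neighbourhood of the zero
section of $TM$ under $(y,v)\mapsto(\exp_yv,\,y)$. Put $p(x,y)=x$ and
$q(x,y)=y$. Geodesics give a homotopy between $q$ and $p$, and the homotopy
formula gives a 2-form $\beta$ on $N$ (involving both $dx$ and $dy$) with
\[
d\beta=p^*\phi-q^*\phi .
\]
Its restriction $\beta_y$ to the fibre over $y$ is a primitive of $\phi$.

A local frame of $TM$ turns $v$ into coordinates $z^1,\dots,z^d$ on the fibres
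of $q$. Let $\pa_a=\pa/\pa z^a$, and let $d'$ be the differential in $y$ at
fixed $z$. Thus
\begin{equation}\label{nu}
d_y=d'+\nu,\qquad \nu=(d_yz^a)\,\pa_a .
\end{equation}
We write the multivector $\pa_{a_1}\wedge\dots\wedge\pa_{a_k}$ as a monomial
$\xi_{a_k}\cdots\xi_{a_1}$ in odd variables, which anticommute with all
differentials. (Reversing the order produces the signs of \cite{amm}.) The
Schouten square of an even element $S$ is then
\[
\tfrac12[S,S]=\frac{\pa S}{\pa\xi_a}\,\frac{\pa S}{\pa z^a},
\]
where derivatives in $\xi$ are taken from the right. In the same way, with odd
variables $\eta_b$ dual to coordinates $x^b$ on $M$, we write
$\pi=\frac12\pi^{bc}\eta_c\eta_b$. Equation \eqref{jac} becomes
\begin{equation}\label{jac2}
dx^b\,\frac{\pa\pi}{\pa x^b}+\phi=0
\qquad\text{after the substitution}\quad dx^b=\pi^{bc}\eta_c .
\end{equation}

\begin{lemma}\label{crit}
To each local frame one can assign $S=S_0+S_1+S_2$, where $S_k$ has degree $k$
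in $dy$ and degree $2-k$ in $\xi$, such that:
\begin{enumerate}
\item[(a)] $d'S+\frac12[S,S]=-q^*\phi$;
\item[(b)] $S_0=\pi(1-\beta_y\pi)^{-1}$ and $S_1=\nu+O(\hbar)$;
\item[(c)] a change of frame $\tilde z=C(y)z$ replaces $S$ by $S+\ell$, where
$\ell=(C^{-1}dC\,z)^a\xi_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $x$ as a function of $(z,y)$ and $\eta$ as an odd covector at $x$.
Consider
\[
\Psi=dz^a\xi_a+\beta+\pi(x,\eta)-dx^b\eta_b ,
\]
a quadratic form in the odd variables $dz,dy,\xi,\eta$ with coefficients
depending on $(z,y)$. Let $S$ be its critical value with respect to $dz$ and
$\eta$. The critical point is given by
\begin{equation}\label{cp}
dx^b=\pi^{bc}\eta_c,\qquad
\frac{\pa x^b}{\pa z^a}\,\eta_b=\xi_a+\iota_{\pa_a}\beta .
\end{equation}
The matrix $\pa x/\pa z$ is invertible. So modulo $\hbar$ the first equation
determines $dz$, and the second then determines $\eta$. Hence there is a
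unique solution, and it is linear in $(\xi,dy)$.

(a) The derivatives of a critical value with respect to the remaining
variables are those of $\Psi$, evaluated at the critical point. Thus
$\pa S/\pa\xi_a=dz^a$, and
\[
d'S+\tfrac12[S,S]=d'\Psi+dz^a\,\pa_a\Psi=d\Psi
=p^*\phi-q^*\phi+dx^b\,\frac{\pa\pi}{\pa x^b}.
\]
Here $d$ is the de Rham differential of $N$, with $\xi$ and $\eta$ held
constant. By \eqref{cp} and \eqref{jac2}, the first and last terms on the
right cancel.

(b) Setting $dy=0$, we may compute with $z=x$. In matrix notation \eqref{cp}
reads $dx=\pi\eta$ and $\eta=\xi+\beta_y\,dx$. Therefore
$\pa S_0/\pa\xi=dx=\pi(1-\beta_y\pi)^{-1}\xi$. Next, modulo $\hbar$ we have
$dx=0$ at the critical point, that is, $dz=d_yz$. So $S$ is $\nu$ plus a term
without $\xi$, modulo $\hbar$.

(c) With $\xi=C^{T}\tilde\xi$ we have $d\tilde z^a\tilde\xi_a=dz^a\xi_a+\ell$.
The other terms of $\Psi$ do not depend on the frame, and $\ell$ contains
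neither $dz$ nor $\eta$.
\end{proof}

The part of (a) without $dy$ says that $S_0$ is Poisson. Applying Kontsevich's
morphism to $S$ gives the following statement, which does not require $\phi$
to be integral. We prove it in Section~\ref{form}.

\begin{proposition}\label{family}
There is a $\phi$-tight family $(*,D,F)$ on $N$ whose product over $y$ is
Kontsevich's quantization of $\pi(1-\beta_y\pi)^{-1}$ in the coordinates $z$.
\end{proposition}

\section{Gluing the flat sections to a stack}\label{glue}

We now prove the theorem. Choose a cover $(U_i)$ of $M$ such that
$U_i\times U_i\subset N$ and all nonempty finite intersections are
contractible. Choose successively forms $B_i$, $A_{ij}$ and functions
$f_{ijk}$, alternating in their indices, with
\[
dB_i=\phi,\qquad dA_{ij}=B_j-B_i,\qquad df_{ijk}=A_{ij}+A_{jk}+A_{ki}.
\]
The \v Cech coboundary $\delta f$ is a constant cocycle representing the class
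of $\phi$. After adding constants to the $f_{ijk}$, we may assume that it has
values in $\Z(1)$ and represents $\Phi$. Then $g_{ijk}=\exp f_{ijk}$ is a
cocycle, and modulo $\hbar$ it defines the gerbe with class $\Phi$. We regard
$B_i$, $A_{ij}$ and $g_{ijk}$ as scalars, that is, as depending on $y$.

Lemma~\ref{omega} gives 1-forms $\omega_i$ on $U_i\times U_i$ with
$F+D\omega_i+\omega_i*\omega_i=B_i$. For functions $s$ on open subsets of
$U_{ij}\times U_{ij}$, put
\[
\nabla_{ij}s=Ds+\omega_i*s-s*\omega_j+A_{ij}s .
\]
This connection is flat, because
\begin{align*}
\nabla_{ij}^2s&=(F+D\omega_i+\omega_i*\omega_i)*s
-s*(F+D\omega_j+\omega_j*\omega_j)+dA_{ij}\,s\\
&=(B_i-B_j+dA_{ij})\,s=0 .
\end{align*}
So Lemma~\ref{sections} applies to it. Since
$d\log g_{ijk}+A_{ik}=A_{ij}+A_{jk}$, we also have the Leibniz rule
\begin{equation}\label{leib}
\nabla_{ik}(g_{ijk}\,s*t)=g_{ijk}\,(\nabla_{ij}s*t+s*\nabla_{jk}t).
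\end{equation}
Note that $g_{ijk}=1$ whenever two indices agree.

\medskip\noindent\emph{The algebras.}
For open $V\subset U_i$, let $\A_i(V)$ be the space of $\nabla_{ii}$-flat
functions on $V\times U_i$. It contains $1$, and it is an algebra by
\eqref{leib}. By Lemma~\ref{sections}, it does not change if the second factor
$U_i$ is replaced by a contractible open subset, such as $U_{ij}$ or
$U_{ijkl}$. We use this identification without comment.

Pick $y_i\in U_i$. Evaluation at $y_i$ identifies $\A_i(V)$ with
$C^\infty(V)[[\hbar]]$, equipped with the product of the family over $y_i$.
Call this product $*_i$. By Proposition~\ref{family} it has property 1 of the
theorem, with $b_i=\beta_{y_i}$.

\medskip\noindent\emph{The gluing data.}
Order the indices. For $i<j$, Lemma~\ref{sections} gives an invertible
$\nabla_{ij}$-flat function $e_{ij}$ on $U_{ij}\times U_{ij}$. Let $e_{ji}$ be
its $*$-inverse, and let $e_{ii}=1$. Applying \eqref{leib} to
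$e_{ij}*e_{ji}=1$ shows that $e_{ji}$ is $\nabla_{ji}$-flat. Define
\[
T_{ij}(s)=e_{ij}*s*e_{ji},\qquad a_{ijk}=g_{ijk}\,e_{ij}*e_{jk}*e_{ki}.
\]
By \eqref{leib}, $T_{ij}$ is an algebra isomorphism $\A_j\to\A_i$ over
$U_{ij}$. Likewise $a_{ijk}$ belongs to $\A_i(U_{ijk})$, and its inverse is
$a_{ikj}$. Since $g_{ijk}$ is central,
\[
T_{ij}T_{jk}=\Ad(e_{ij}*e_{jk})=\Ad(a_{ijk})\,T_{ik}.
\]
Moreover
\begin{align*}
a_{ijk}*a_{ikl}&=g_{ijk}\,g_{ikl}\;e_{ij}*e_{jk}*e_{kl}*e_{li},\\
T_{ij}(a_{jkl})*a_{ijl}&=g_{jkl}\,g_{ijl}\;e_{ij}*e_{jk}*e_{kl}*e_{li},
\end{align*}
and these are equal because $g$ is a cocycle. This proves \eqref{stack}.

\medskip\noindent\emph{The classical limit.}
Under the identifications with $C^\infty(V)[[\hbar]]$, the map $T_{ij}$ is
composed of flat extensions, $*$-multiplications and evaluations at points
$y$. So it is a series of differential operators. Modulo $\hbar$ we have
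$\nabla_{ii}=d_y$, so the elements of $\A_i$ do not depend on $y$, and
$T_{ij}$ is the identity. In particular we may compute $a_{ijk}$ modulo
$\hbar$ at $y=x$:
\[
a_{ijk}(x)\equiv g_{ijk}(x)\,e_{ij}(x,x)\,e_{jk}(x,x)\,e_{ki}(x,x).
\]
This is $g$ times a coboundary, so its class is $\Phi$. Property 2 follows,
and the theorem is proved. \qed

\medskip
These gluing maps are of the kind used in \cite{se}. Along a path in $U_i$,
choose an invertible $u$ with $Du+\omega_i*u=0$. Then $s\mapsto u^{-1}*s*u$
turns $\nabla_{ii}$-flat functions into $D$-parallel ones. Hence $T_{ij}$ is
the parallel transport of $D$ from $y_j$ to $y_i$ through $U_{ij}$, up to an
inner automorphism.

\section{The step that uses the Formality theorem}\label{form}

It remains to prove Proposition~\ref{family}. We use the following result of
Kontsevich \cite[\S6, and properties P3 and P5 in \S7]{k1}, with the signs of
\cite{amm}.

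\medskip
{\itshape There is an $L_\infty$-morphism $(\U_n)_{n\ge1}$ from multivector
fields on $\R^d$ to polydifferential operators on $\R^d$. The map $\U_1$ is
antisymmetrization; in particular it is the identity on functions and on
vector fields. Each $\U_n(\alpha_1,\dots,\alpha_n)$ is a finite sum over
graphs, in which a contraction of partial derivatives of the $\alpha$'s and of
the inputs is multiplied by an integral over a configuration space. Moreover:
\begin{enumerate}
\item[(i)] the $\U_n$ are $GL(d,\R)$-equivariant;
\item[(ii)] for $n\ge2$, $\U_n$ vanishes if one of the $\alpha$'s is a linear
vector field.
\end{enumerate}}

\noindent The formula is local, so it applies on open subsets of $\R^d$ and
with smooth parameters. It also implies:
\begin{enumerate}
\item[(iii)] for $n\geq2$, $\U_n$ vanishes if one of the $\alpha$'s is a
constant function; and for $n\ge1$, the operator
$\U_n(\alpha_1,\dots,\alpha_n)$ vanishes if one of its inputs is $1$.
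\end{enumerate}
Indeed, no edge starts at the vertex carrying the constant, and an edge ending
there differentiates it to zero. If the vertex is isolated, the top-degree
form defining the weight is pulled back from the configuration space with that
point omitted. That space has smaller dimension, so the form vanishes.

Fix a local frame, extend the $\U_n$ linearly over forms in $y$, and put
\[
\gamma=m+\sum_{n\ge1}\frac1{n!}\,\U_n(S,\dots,S),
\]
where $m$ is the ordinary product. The sum converges $\hbar$-adically, since
$S_0=O(\hbar)$ and $S_1,S_2$ have positive degree in $dy$. We have
$\gamma=\gamma_0+\gamma_1+\gamma_2$, where $\gamma_k$ is a $k$-form in $y$
with values in operators with $2-k$ inputs.

Let $B$ be a scalar with $dB=\phi$, defined locally. By Lemma~\ref{crit}(a),
$S+B$ satisfies the Maurer--Cartan equation. An $L_\infty$-morphism preserves
this equation, and by (iii) it sends $S+B$ to $\gamma+B$. Scalars are central
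for the Gerstenhaber bracket with $\gamma$, again by (iii). Hence
\begin{equation}\label{mc}
d'\gamma+\tfrac12[\gamma,\gamma]=-q^*\phi .
\end{equation}
Set
\[
f*g=\gamma_0(f,g),\qquad D=d'+\gamma_1,\qquad F=-\gamma_2 .
\]
Recall that the Gerstenhaber bracket of $\gamma_0$ with a function $f$ is the
operator $g\mapsto f*g-g*f$. So the components of \eqref{mc} of degrees
$0,1,2,3$ in $dy$ say, in this order, that $*$ is associative, that $D$ is a
derivation, that $D^2=[F,\cdot\,]$, and that $DF=\phi$.

By definition, $*$ is Kontsevich's product for $S_0$. It has unit $1$ by
(iii). Since $\gamma_1=S_1+O(\hbar)$, Lemma~\ref{crit}(b) and \eqref{nu} give
$D=d_y+O(\hbar)$.

Finally, a change of frame adds to $S$ the 1-form $\ell$ of
Lemma~\ref{crit}(c), whose values are linear vector fields. By (i) and (ii),
it adds the same $\ell$ to $\gamma$. By the chain rule, it replaces $d'$ by
$d'-\ell$. Thus $*$, $D$ and $F$ do not depend on the frame, and are defined
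on all of $N$. \qed

\appendix
\section{Dependence on the choices}

This appendix is not needed for the proof of the theorem. We check that, up to
equivalence, the stack depends only on $\pi$ and on the class of the gerbe
with connection $(B,A,g)$, and that it does not depend on the splitting of the
Courant algebroid. The class of $(B,A,g)$ is taken modulo refinement and the
gauge transformations
\[
(B,A,g)\mapsto(B+d\mu,\ A+\delta\mu+d\log k,\ g\,\delta k).
\]

\medskip\noindent\emph{The choices in Section~\ref{glue}.}
All the data restrict to a finer cover. Now take two sets of choices on one
cover, with gauge equivalent triples $(B,A,g)$. List each $U_i$ twice, pull
the first triple back to the doubled cover, and apply the gauge transformation
on the second copy only. Use one set of choices on each copy, and choose the
mixed $e_{ij}$ arbitrarily. Section~\ref{glue} gives gluing data on the
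doubled cover which restrict to the given data on each copy. So the two stacks
are equivalent.

\medskip\noindent\emph{The metric and $\beta$.}
We may allow any primitive $\beta$ of $p^*\phi-q^*\phi$ whose pullback to the
diagonal is zero. Since $N$ retracts to the diagonal, such a $\beta$ differs
from the one given by the homotopy formula by an exact form $d\lambda$. Given
two metrics and two such forms $\lambda_0,\lambda_1$, join the metrics by a
path. Repeat the construction with $Y=M\times[0,1]$, shrinking $N$ and adding
$d\big((1-t)\lambda_0+t\lambda_1\big)$ to the form given by the homotopy
formula. The sets $W$ are now products of intersections of the $U_i$ with
$[0,1]$. By Lemma~\ref{sections}, restriction to $t=0$ or to $t=1$ is a
bijection on flat sections. This identifies the two stacks.

\medskip\noindent\emph{The splitting.}
Changing the splitting by a 2-form $b$ replaces $(\pi,\phi,B_i)$ by
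$(\pi^b,\phi-db,B_i-b)$, where $\pi^b=\pi(1-b\pi)^{-1}$ \cite{sw}. For the new
data we may use $\beta-p^*b+q^*b$. As in Lemma~\ref{crit}(b), $\pi^b(\eta)$ is
the critical value of
\[
\theta^c\eta_c+b(\theta)+\pi(\eta')-\theta^c\eta'_c
\]
with respect to odd variables $\theta$ and $\eta'$. Substitute this into the
new $\Psi$. The equation for $\eta$ is $\theta=dx$, so $b(\theta)$ cancels
$-p^*b$, and what remains is the old $\Psi$ plus $q^*b$. Thus $S$ becomes
$S+q^*b$. By (iii), $*$ and $D$ are unchanged and $F$ becomes $F-b$. The same
$\omega_i$ and $e_{ij}$ can therefore be used, and they give the same stack.

\medskip
The pair $(\phi,\Phi)$ determines the class of $(B,A,g)$ up to multiplying
$g_{ijk}$ by $\exp c_{ijk}$, for a constant cocycle $c$. This multiplies the
$a_{ijk}$ by the same constants. The same freedom is present in \cite{se}, in
the constants used there to rescale the $a_{ijk}$.

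\begin{thebibliography}{99}

\bibitem{amm} D.~Arnal, D.~Manchon, M.~Masmoudi, \emph{Choix des signes pour
la formalit\'e de M.~Kontsevich}, Pacific J. Math. 203 (2002);
math/0003003.

\bibitem{abjs} P.~Aschieri, I.~Bakovi\'c, B.~Jur\v co, P.~Schupp,
\emph{Noncommutative gerbes and deformation quantization}, hep-th/0206101.

\bibitem{bgnt0} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Deformation quantization of gerbes}, math/0512136.

\bibitem{bgnt1} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Deformations of gerbes on smooth manifolds}, math/0701380.

\bibitem{bgnt2} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan,
\emph{Formality theorem for gerbes}, arXiv:1308.3951.

\bibitem{cft} A.~S.~Cattaneo, G.~Felder, L.~Tomassini, \emph{From local to
global deformation quantization of Poisson manifolds}, Duke Math. J. 115
(2002); math/0012228.

\bibitem{fe} B.~Fedosov, \emph{A simple geometrical construction of
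deformation quantization}, J. Differential Geom. 40 (1994).

\bibitem{ka} M.~Kashiwara, \emph{Quantization of contact manifolds}, Publ.
RIMS 32 (1996).

\bibitem{k1} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. 66 (2003); q-alg/9709040.

\bibitem{k2} M.~Kontsevich, \emph{Deformation quantization of algebraic
varieties}, Lett. Math. Phys. 56 (2001); math/0106006.

\bibitem{se} P.~\v Severa, \emph{Quantization of Poisson families and of
twisted Poisson structures}, Lett. Math. Phys. 63 (2003); math/0205294.

\bibitem{sw} P.~\v Severa, A.~Weinstein, \emph{Poisson geometry with a 3-form
background}, Prog. Theor. Phys. Suppl. 144 (2001); math/0107133.

\bibitem{ye} A.~Yekutieli, \emph{Nonabelian multiplicative integration on
surfaces}, arXiv:1007.1250.

\end{thebibliography}

\end{document}
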